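# A short self-contained proof of modified scattering for the relativistic Vlasov–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Pankavich and Ben-Artzi on small, compactly supported solutions of the relativistic Vlasov–Maxwell system. One estimate on particle trajectories yields both global existence and the asymptotics, so no earlier result on the system is assumed. The convergence rates improve, and the scattering state is as regular as the data. We also correct a boundary condition in the original statement.

## 1. The theorem and previous work

Consider finitely many species with masses $m_\alpha>0$, charges $e_\alpha$ and velocities $v_\alpha(p)=p/\sqrt{m_\alpha^2+|p|^2}$. The system is

$$\partial_tf^\alpha+v_\alpha\cdot\nabla_xf^\alpha+K^\alpha\cdot\nabla_pf^\alpha=0,\qquad K^\alpha=e_\alpha(E+v_\alpha\times B),$$

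$$\partial_tE=\nabla\times B-j,\quad \partial_tB=-\nabla\times E,\quad \nabla\cdot E=\rho,\quad\nabla\cdot B=0,$$

where $(\rho,j)=4\pi\sum_\alpha e_\alpha\int(1,v_\alpha)f^\alpha\,dp$. Write $W=(E,B)$ and $\mathbb A_\alpha=\nabla v_\alpha$. Under $v=v_\alpha(p)$ we have $dp=J_\alpha(v)\,dv$, with $J_\alpha(v)=m_\alpha^3(1-|v|^2)^{-5/2}$. The norm $\|\cdot\|_n$ is the $C^n$ norm in all variables except time.

**Theorem.** *For each $L>0$ there are $\epsilon_0,\beta>0$ and $\zeta\in(0,1)$ with the following property. Let $0\le f_0^\alpha\in C^2$ be supported in $\{|x|,|p|\le L\}$. Let $W_0\in C^3$ be supported in $\{|x|\le L\}$ and satisfy the divergence constraints. Suppose*
$$\epsilon:=\sum_\alpha\|f^\alpha_0\|_2+\|W_0\|_3\le\epsilon_0 .$$
*Then there is a unique global $C^1$ solution, and it is $C^2$. On the support of $f^\alpha$ we have $|p|<\beta$ and $|x|\le L+\zeta t$. The field vanishes for $|x|>t+L$, and elsewhere*
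$$|\nabla_x^nW|\lesssim\frac{\epsilon}{(1+t)(t-|x|+2L)^{1+n}}\quad(n=0,1),\qquad |\nabla_x^2W|\lesssim\frac{\epsilon\ln(2+t)}{(1+t)(t-|x|+2L)^{3}}.$$
*Also $|\nabla_xf^\alpha|\lesssim\epsilon$, $|\nabla_pf^\alpha|\lesssim\epsilon(1+t)$ and $|\rho|+|j|\lesssim\epsilon(1+t)^{-3}$. For $t\ge2$ the following hold.*

**(a)** *Let $P^\alpha(t,\tau,x,p)$ be the momentum of the characteristic through $(x,p)\in\operatorname{supp}f^\alpha(\tau)$. It has a $C^2$ limit $P^\alpha_\infty(\tau,x,p)$, with $|P_\infty^\alpha|<\beta$ and $|P^\alpha-P^\alpha_\infty|\lesssim t^{-1}$.*

**(b)** *Let $F^\alpha=\int f^\alpha dx$. There is $F^\alpha_\infty\in C_c^2$, supported on $P_\infty^\alpha(0,\operatorname{supp}f_0^\alpha)$, with $\|F^\alpha(t)-F_\infty^\alpha\|_0\lesssim t^{-1}\ln t$ and $\int F^\alpha_\infty\,dp=\iint f_0^\alpha\,dx\,dp$.*

**(c)** *Let $\rho_\infty(q)=4\pi\sum_\alpha e_\alpha J_\alpha(q)F^\alpha_\infty(v_\alpha^{-1}(q))$, extended by zero, and let $j_\infty=q\rho_\infty$. Then $\int\rho_\infty=0$. Uniformly in $x$, with $q=x/t$,*
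$$\begin{aligned}
t^3(\rho,j)&=(\rho_\infty,j_\infty)(q)+O(t^{-1}\ln^2t),\\
t^4\nabla_x(\rho,j)&=\nabla(\rho_\infty,j_\infty)(q)+O(t^{-1}\ln^3t),\\
t^4\partial_tj&=-(3j_\infty+q\cdot\nabla j_\infty)(q)+O(t^{-1}\ln^3t).
\end{aligned}$$

**(d)** *Let $\mathcal L=\sum_{i,k}(q_iq_k-\delta_{ik})\partial_i\partial_k+6q\cdot\nabla+6$. The equations*
$$\mathcal LE_\infty=-\nabla\rho_\infty+3j_\infty+q\cdot\nabla j_\infty,\qquad\mathcal LB_\infty=\nabla\times j_\infty\tag{1}$$
*have a unique bounded $C^2$ solution in $\{|q|<1\}$, namely*
$$W_\infty(q)=(E_\infty,B_\infty)(q)=\frac1{4\pi}\int\frac{(1-|v|^2)\,(q-v,\;v\times q)}{(|q-v|^2-|v\times q|^2)^{3/2}}\,\rho_\infty(v)\,dv.\tag{2}$$
*Put $K^\alpha_\infty(p)=e_\alpha[E_\infty(v)+v\times B_\infty(v)]$ with $v=v_\alpha(p)$. For every fixed $\gamma<1$ and $R>0$,*
$$\sup_{|x|\le\gamma t}|t^2W(t,x)-W_\infty(x/t)|+\sup_{|x|\le R\ln t,\ |p|\le\beta}|t^2K^\alpha(t,x+tv_\alpha(p),p)-K_\infty^\alpha(p)|\lesssim \frac{\ln^3t}{t}.$$

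**(e)** *There is $f^\alpha_\infty\in C_c^2(\mathbb R^6)$ such that*
$$\sup_{x,p}\big|f^\alpha\big(t,\,x+tv_\alpha(p)-\ln t\;\mathbb A_\alpha(p)K^\alpha_\infty(p),\,p\big)-f^\alpha_\infty(x,p)\big|\lesssim t^{-1}\ln^3t.$$

**(f)** *If $\rho_\infty\equiv0$, then $|\rho|+|j|\lesssim t^{-4}\ln^2t$ and $|\nabla_x\rho|+|\nabla_{t,x}j|\lesssim t^{-5}\ln^3t$. Moreover $|W|\lesssim t^{-3}\ln^3t$ for $|x|\le\gamma t$, and $|P^\alpha-P^\alpha_\infty|\lesssim t^{-2}\ln^3t$.*

### Previous results

Glassey and Strauss [GS2] proved global existence for small data. Bigorgne [B1] first proved modified scattering, using vector fields and no support assumption.

The theorem above is Theorems 1.1–1.3 of Pankavich and Ben-Artzi [PB], under the same hypotheses. Their logarithmic powers are $5,6,8$ where ours are $1,2,3$, and their $f_\infty^\alpha$ is only continuous.

The simplest earlier proof I know is Breton's [Br]. It assumes the decay estimates of [GS2] and obtains continuous limits for $F^\alpha,\rho,j,W$ and $f^\alpha$, with errors $O(t^{-1}\ln^6t)$. It does not give the $C^2$ assertions or the derivative asymptotics in (c). Once decay is assumed, it needs only $C^1$ solutions and no smallness. I do not claim that generality, or that of [B1]. Higher-order expansions for smoother solutions appear in [MPB].

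### Two corrections to the statement

The factor $4\pi$ in $\rho_\infty$ is missing in [PB]. More seriously, [PB] solves (1) with zero boundary values on a sphere $|q|=\gamma\in[\frac12,1)$. **With that boundary condition, (d) is false**, as Section 7 shows. We keep the equations and require boundedness in the unit ball instead. The restatement in [MPB] already defines the limit by an integral.

### What is new

The proofs in [PB] and [Br] start from the Glassey–Strauss theorem and commute the Vlasov equation. They then prove, in turn, convergence of $F$, of the densities, of the fields and of $f$.

We reverse this order. Lemma 1 shows by an ODE estimate that a corrected profile of $f$ converges in any suitably decaying field, whether or not that field has a limit. This gives the bounds and the limits of all velocity averages at once. The bounds give global existence, and the limits give (b)–(f).

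We therefore need neither [GS2] nor commuted Vlasov equations. We also avoid singular integrals, and one volume bound (Lemma 4) replaces the case-by-case cone integrals of [GS2, PB]. The only outside tools are ODE theory, the solution formulas for the linear wave equation, and the maximum principle.

Several ideas are borrowed:

- The correction (7) is a classical Dollard modifier [D]. For Vlasov–Poisson, Bigorgne [B3] uses a different correction built from the actual field, and leaves its Maxwell analogue open.
- Wave operators for the characteristic flow appear in [HP], and dispersion along characteristics goes back to [BD].
- Lemma 3 is the integration by parts of [GS1]; see also [BGP].
- The description of $W_\infty$ as the field of freely moving charges appears in [B2, Br].

## 2. Conventions

Implicit constants depend only on $L$, the masses and the charges, and on $\gamma$ and $R$ where these occur.

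**Velocity variable.** We regard each $f^\alpha$ as a function of $v=v_\alpha(p)$ and usually omit $\alpha$. The Vlasov equation becomes
$$Sf=-M(v)W\cdot\nabla_vf,\qquad S=\partial_t+v\cdot\nabla_x,\tag{3}$$
where $M(v)W=\mathbb AK$. The matrix $M$ is smooth for $|v|<1$.

**Time origin.** Choose $0<\zeta_0<\zeta_1<\zeta<1$ with $|v_\alpha(p)|\le\zeta_0$ for all $\alpha$ and $|p|\le L$. Choose $\beta$ so large that $|v|\le\zeta$ implies $|p|<\beta$, and that $2(1+\beta^2)(1-\zeta)\ge1$. The last condition turns our support bound into the form stated in [PB].

From now on the data are posed at time $t_0=2+L/\zeta_0$. The initial support then lies in $|x|\le\zeta_0t_0$. We undo this shift at the end of Section 6. Put $u=t-|x|$.

**Calculus inequalities.** Let $\psi$ be defined on a convex set, and let $b,b'$ be maps into that set with bounded first and second derivatives. The chain rule gives
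$$\begin{aligned}
\|\psi\circ b-\psi\circ b'\|_n&\lesssim\|\psi\|_{n+1}\|b-b'\|_n\qquad(n=0,1),\\
\|\psi\circ b-\psi\circ b'\|_2&\lesssim\|\psi\|_2\|b-b'\|_2+\|(\nabla^2\psi)\circ b-(\nabla^2\psi)\circ b'\|_0 .
\end{aligned}\tag{4}$$
On $\mathbb R^3$ or a fixed ball, comparison with the quadratic Taylor polynomial at scale $\delta\le1$ gives
$$\|\psi\|_2\lesssim\delta^{-2}\|\psi\|_0+\sup_{|a-a'|\le\delta}|\nabla^2\psi(a)-\nabla^2\psi(a')|.\tag{5}$$

**Admissible fields.** Call $W$ *$\eta$-admissible* if $W,\nabla_xW,\nabla_x^2W$ are continuous for $t\ge t_0$, vanish for $u<t_0-L$, and satisfy

$$|W|\le\frac{\eta}{tu},\qquad|\nabla_xW|\le\frac{\eta}{tu^2},\qquad|\nabla_x^2W|\le\frac{\eta\ln t}{tu^3}\qquad(u>0),\tag{A1}$$

$$|\nabla_x^2W(t,x)-\nabla_x^2W(t,x')|\le\eta\,\frac{\ln^3t}{t^5}\,(1+|x-x'|)\qquad(|x|,|x'|\le\zeta t).\tag{A2}$$

Note that $t_0-L\ge2$. Condition (A2) stands in for a third derivative, which the solution need not have.

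## 3. Particles in a given field

Let $W$ be $\eta$-admissible with $\eta\le\eta_0$, where $\eta_0\le 1$ is a small constant. Let $f$ solve the linear equation (3) with datum $f_0$. For $|q|,|v|\le\zeta$ put
$$G(t,q,v)=t^2M(v)W(t,tq).$$
Admissibility gives, with $b=(q,v)$,
$$\|G\|_1\lesssim\eta,\qquad\|G\|_2\lesssim\eta\ln t,\qquad|\nabla^2G(t,b)-\nabla^2G(t,b')|\lesssim\eta\,(t^{-1}+|b-b'|)\ln^3t.\tag{6}$$
Define the correction
$$\Lambda(t,v)=\int_{t_0}^tG(s,v,v)\,\frac{ds}s,\qquad\text{so that}\quad\|\Lambda(t)\|_n\lesssim\eta\ln^nt\quad(n=1,2).\tag{7}$$

**Lemma 1.** *The function $f$ is supported in $\{|v|<\zeta,\ |x|\le L+\zeta(t-t_0)\}$, and hence in $|x|\le\zeta t$. There are functions $h_t\in C^2(\mathbb R^6)$, for $t_0\le t\le\infty$, supported in a fixed compact subset of $\{|v|<\zeta\}$, such that for finite $t$*
$$f(t,y+tv,v)=h_t(y+\Lambda(t,v),v).\tag{8}$$
*Moreover $\|h_t\|_2\lesssim\epsilon$, and $\|h_t-h_\infty\|_n\lesssim\epsilon t^{-1}\ln^{n+1}t$ for $n=0,1$.*

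*Proof.* Label a characteristic $(X,V)$ by $(y,w)$, where $X(t_0)=y+t_0w$ and $V(t_0)=w$. Norms of trajectories are taken in the labels, over the compact set
$$\mathcal U=\{|w|\le\zeta_1,\ |w+y/t_0|\le\zeta_1\}.$$
The function $g_0(y,w)=f_0(y+t_0w,w)$ is supported in the smaller set $\mathcal U_0$ defined with $\zeta_0$ in place of $\zeta_1$.

*Step 1: velocities.* With $Q=X/t$,
$$\dot V=t^{-2}G(t,Q,V),\qquad Q(t)=\frac1t\Big(t_0Q(t_0)+\int_{t_0}^tV\,ds\Big).$$
Thus $Q(t)$ is an average of $Q(t_0)$ and earlier velocities. As long as $\|V-w\|_2\le\zeta-\zeta_1$, we have $|Q|,|V|\le\zeta$ and $\|(Q,V)\|_2\lesssim1$. By (6),
$$\|\dot V\|_n\lesssim\eta t^{-2}\ln^{n-1}t\qquad(n=1,2).$$
For small $\eta_0$, a continuity argument gives $\|V-w\|_2\lesssim\eta$ for all time. This proves the support claim. It also shows that $V$ has a $C^2$ limit $V(\infty)=V_\infty$, with $\|V-V_\infty\|_n\lesssim\eta t^{-1}\ln^{n-1}t$.

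The function $Y=X-tV$ satisfies $\dot Y=-G(t,Q,V)/t$, so $\|Y\|_n\lesssim\ln^nt$ for $n=1,2$. Since $Q-V=Y/t$,
$$\|Q(s)-V(t)\|_n+\|V(s)-V(t)\|_n\lesssim s^{-1}\ln^ns\qquad(s\le t\le\infty,\ n=1,2).\tag{9}$$

*Step 2: positions.* Put $Z_t=Y(t)+\Lambda(t,V(t))$. Then
$$Z_t=y+\int_{t_0}^t\Theta(s,t)\,\frac{ds}s,\qquad\Theta(s,t)=G(s,V(t),V(t))-G(s,Q(s),V(s)).\tag{10}$$
By (4), (6) and (9), uniformly for $t\in[s,\infty]$,
$$\|\Theta\|_n\lesssim\eta s^{-1}\ln^{n+1}s\quad(n=0,1),\qquad\|\Theta\|_2\lesssim\eta s^{-1}\ln^4s.$$
Hence (10) also defines $Z_\infty\in C^2$, and
$$Z_t-Z_\infty=\Lambda(t,V(t))-\Lambda(t,V_\infty)-\int_t^\infty\Theta(s,\infty)\,\frac{ds}s.$$
By (4) and (7), the maps $\Phi_t=(Z_t,V(t))$ therefore satisfy
$$\|\Phi_t-\mathrm{id}\|_2\lesssim\eta,\qquad\|\Phi_t-\Phi_\infty\|_n\lesssim t^{-1}\ln^{n+1}t\quad(n=0,1).$$

*Step 3: the profile.* Multiply $\Phi_t-\mathrm{id}$ by a fixed cutoff that equals $1$ on $\mathcal U_0$ and is supported in the interior of $\mathcal U$. For small $\eta_0$, this makes $\Phi_t$ a $C^2$ diffeomorphism of $\mathbb R^6$ with the same bounds. Its inverse has bounded first and second derivatives.

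Set $h_t=g_0\circ\Phi_t^{-1}$. Identity (8) says that $f$ is constant along characteristics. The bound on $\|h_t\|_2$ is the chain rule. The convergence estimate follows from (4), since
$$h_t-h_\infty=(h_\infty\circ\Phi_\infty-h_\infty\circ\Phi_t)\circ\Phi_t^{-1}.\qquad\square$$

Integrating (8) in $y$ removes $\Lambda$ and gives $F(t,v)=\int h_t(y,v)\,dy$. Thus $F_\infty=\int h_\infty\,dy$ belongs to $C_c^2$, and
$$\|F_\infty\|_2\lesssim\epsilon,\qquad\|F(t)-F_\infty\|_n\lesssim\epsilon t^{-1}\ln^{n+1}t\quad(n=0,1).\tag{11}$$

For a smooth weight $\phi(v)$, write $\langle\phi f\rangle=\int\phi f\,dv$. Put $\ell_0=\ell_1=1$ and $\ell_2(t)=\ln^2t$.

**Lemma 2.** *With constants proportional to the $C^2$ norm of $\phi$ on $\{|v|\le\zeta\}$,*
$$\big\|t^3\langle\phi f\rangle(t,t\,\cdot)-\phi F_\infty\big\|_n\lesssim\epsilon t^{-1}\ln^{n+2}t\qquad(n=0,1),\tag{12}$$
$$|\nabla_x^n\langle\phi f\rangle|\lesssim\epsilon t^{-3-n}\ell_n(t)\qquad(n=0,1,2).\tag{13}$$

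*Proof.* Fix $t$ and let $g(y,v)=\phi(v)f(t,y+tv,v)$. By (7) and (8), $|\nabla_v^ng|\lesssim\epsilon\ln^nt$ for $n\le2$. For $0\le\theta\le1$ put
$$I_\theta(q)=\int g(y,q-\theta y/t)\,dy.$$
Then $I_0=\phi F(t)$ and $I_1(q)=t^3\langle\phi f\rangle(t,tq)$.

On the support of the integrand, $|y+\Lambda(t,q-\theta y/t)|\le C$, so $|y|\lesssim\ln t$. Any two such points satisfy $|y-y'|\le2C+\frac12|y-y'|$, because $\|\Lambda\|_1/t\le\frac12$ for small $\eta_0$. The domain of integration therefore has bounded volume. It follows that
$$\|I_1\|_2\lesssim\epsilon\ln^2t,\qquad\|\partial_\theta I_\theta\|_n\lesssim\epsilon t^{-1}\ln^{n+2}t\quad(n=0,1).$$
The first bound is (13) for $n=2$. The second, with (11), gives (12), which implies (13) for $n=0,1$. $\square$

## 4. The field generated by the particles

We write $k_m(z,v)$ for a *kernel of order $m$*. This is a smooth, possibly matrix-valued function on $\{z\ne0,\ |v|<1\}$ with $|\partial_z^a\partial_v^bk_m|\le C_{ab}|z|^{-m-|a|}$, locally uniformly in $v$. Put
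$$[f]=f(t-|z|,x-z,v),\qquad(k\star f)(t,x)=\int_{|z|<t-t_0}\int k(z,v)\,[f]\,dv\,dz.$$
This operation commutes with $\nabla_x$.

A *data term* is a function $D(t,x)$ that depends only on the initial data, is supported in $\{|u-t_0|\le L\}$, and satisfies $\|D(t)\|_2\lesssim\epsilon/t$.

A sphere of radius $r=t-t_0$ meets $\{|x|\le L\}$ in area $O(\min(r^2,1))$. By Kirchhoff's formula, a free wave whose Cauchy data are supported in that ball and are $O(\epsilon)$ in $C^3\times C^2$ is therefore a data term.

**Lemma 3.** *Let $f$ be a $C^1$ solution of (3) with datum $f_0$ and continuous $W$. Suppose that, on bounded time intervals, $f$ has compact support in $\mathbb R^3\times\{|v|<1\}$. Let $m=1$, or let $m=2$ and $k_m=0$ for $|z|\le1$. For each $\partial\in\{\partial_t,\partial_{x_i}\}$,*
$$k_m\star\partial f=k_{m+1}\star f+\tilde k_m\star(Wf)+D.$$
*The new kernels do not depend on $f$ or $W$, and are supported in $\operatorname{supp}k_m$.*

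*Proof.* With $\omega=z/|z|$ we have $\nabla_z[f]=-\omega[\partial_tf]-[\nabla_xf]$. Hence
$$[\partial_tf]=\frac{v\cdot\nabla_z[f]+[Sf]}{1-v\cdot\omega},\qquad[\nabla_xf]=-\nabla_z[f]-\omega[\partial_tf].$$
So $[\partial f]=b\cdot\nabla_z[f]+c[Sf]$, with $b$ and $c$ smooth in $(\omega,v)$. Integrate the first term by parts in $z$. In the second, use (3) and integrate by parts in $v$. This gives $k_{m+1}=-\nabla_z\cdot(k_mb)$ and $\tilde k_m=\nabla_v\cdot(k_mcM)$.

Since $|k_m|\lesssim|z|^{-1}$, there is no boundary term at $z=0$. The other boundary term is
$$\int_{|z|=t-t_0}\int k_m\,(b\cdot\omega)\,f_0(x-z,v)\,dv\,dS_z,$$
which is a data term by the area bound above. $\square$

The next lemma says that the backward light cone from $(t,x)$ meets the plasma only at times comparable to $u$.

**Lemma 4.** *Let $u\ge2$ and $\Sigma=\{z:|x-z|\le\zeta(t-|z|)\}$. On $\Sigma$, the time $s=t-|z|$ satisfies $u/2\le s\le u/(1-\zeta)$. Moreover,*
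$$\int_\Sigma\frac{dz}{|z|^m}\lesssim\frac{u^3}{t^m}\quad(m=1,2),\qquad\int_{\Sigma\cap\{|z|\ge1\}}\frac{dz}{|z|^3}\lesssim\frac{u^3\ln u}{t^3}.$$

*Proof.* On $\Sigma$ we have $|u-s|=\big||z|-|x|\big|\le\zeta s$. This proves the first claim, and shows that $|z-x|\le Cu$ with $C=1/(1-\zeta)$.

If $|x|\ge2Cu$, then $|z|\ge|x|/2\gtrsim t$ on $\Sigma$, which has volume $O(u^3)$. Otherwise $t\lesssim u$, and we integrate over $|z|\le3Cu$. $\square$

Let $W$ and $f$ be as in Section 3. The sources $\rho,j$ are $C^1$, and $\partial_t\rho+\nabla\cdot j=0$ because $\nabla_p\cdot K=0$. Let $W^*$ be the solution of Maxwell's equations with these sources and datum $W_0$, initially in the sense of distributions.

**Proposition 5.** *The field $W^*$ is $C_0\epsilon$-admissible, with $C_0$ independent of $\eta\le\eta_0$.*

*Proof.* We have $\Box W^*=\sigma:=(-\nabla\rho-\partial_tj,\ \nabla\times j)$. Therefore
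$$W^*=D+\frac1{4\pi}\int_{|z|<t-t_0}\sigma(t-|z|,x-z)\,\frac{dz}{|z|}.\tag{14}$$
The integral is a sum of terms $k_1\star\partial f$. By Lemma 3, with a new data term and a sum over species understood,
$$W^*=D+k_2\star f+k_1\star(Wf).\tag{15}$$

Apply (13) with $\phi=|z|^mk_m(z,\cdot)$, and then (A1) and Lemma 4. For $n\le2$ and $m=1,2$ this gives
$$|\nabla^n(k_m\star f)|\lesssim\frac{\epsilon\,\ell_n(u)}{t^mu^n},\qquad|\nabla^n(k_m\star(Wf))|\lesssim\frac{\epsilon\,\ell_n(u)}{t^mu^{n+2}}.\tag{16}$$
The first bound also holds for $m=3$, with an extra factor $\ln u$, if $k_3$ vanishes for $|z|\le1$. All these derivatives are continuous, and they vanish for $u<t_0-L$ by Lemma 1. Since $u\le t$, the first two bounds in (A1) follow.

For second derivatives, take a cutoff $\chi(z)$ equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. In $(\chi k_2)\star f$, the quantities $s$, $t$ and $u$ are comparable. So (13) gives
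$$|\nabla^2((\chi k_2)\star f)|\lesssim\epsilon t^{-5}\ln^2u.$$
For the remaining part, Lemma 3 gives
$$\nabla\big(((1-\chi)k_2)\star f\big)=k_3\star f+\tilde k_2\star(Wf)+D.$$
Combining these with (15) and (16), we obtain $\nabla^2W^*=\nabla(k_3\star f)+\mathcal R$, where
$$|\mathcal R|\lesssim\frac{\epsilon\ln^2u}{tu^4},\qquad|\nabla(k_3\star f)|\lesssim\frac{\epsilon\ln u}{t^3u},\qquad|\nabla^2(k_3\star f)|\lesssim\frac{\epsilon\ln^3u}{t^3u^2}.$$
The first two estimates complete (A1). On $|x|\le\zeta t$ we have $u\gtrsim t$, so the first and third give (A2) by the mean value theorem. $\square$

## 5. Existence and uniqueness

Take $\epsilon_0=\eta_0/C_0$. Define $W^{(0)}=0$ and $W^{(\nu+1)}=(W^{(\nu)})^*$. By Proposition 5, every iterate is $C_0\epsilon$-admissible. It remains to prove convergence on each bounded interval $[t_0,T]$.

Let $f,f'$ be transported by two admissible fields $W,W'$. Then
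$$(S+MW'\cdot\nabla_v)(f-f')=M(W'-W)\cdot\nabla_vf,$$
so $\|(f-f')(t)\|_0\le C_T\int_{t_0}^t\|W-W'\|_0\,ds$. In polar coordinates, the factor $|z|^2$ cancels the singularities of the kernels in (15). Hence
$$\|(W^*-W'^*)(t)\|_0\le C_T\int_{t_0}^t\|(W-W')(s)\|_0\,ds.\tag{17}$$
The iterates therefore converge uniformly on $[t_0,T]\times\mathbb R^3$.

To pass to the limit in second derivatives, we show that they are equicontinuous. Let $\mu(\delta)\ge\delta$ be a concave modulus of continuity for $\nabla^2f_0^\alpha$ and $\nabla^3W_0$. Write
$$|\psi|_\mu=\sup_{a\ne a'}\frac{|\psi(a)-\psi(a')|}{\mu(|a-a'|)},\qquad N_\nu(t)=|\nabla_x^2W^{(\nu)}(t)|_\mu .$$
In the variables $(x,p)$, the backward flow of $W^{(\nu)}$ has first and second derivatives bounded by $C_T$. Its second derivatives solve a linear ODE. The coefficient of this ODE is Lipschitz in the starting point, and its source has seminorm at most $C_T(1+N_\nu)$. By Grönwall's inequality and the chain rule, the density transported by $W^{(\nu)}$ satisfies
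$$|\nabla_x^2f^{(\nu)}(t)|_\mu\le C_T\Big(1+\int_{t_0}^tN_\nu\,ds\Big).$$
Differentiating (15) twice gives a bound of the same form for $N_{\nu+1}(t)$. By induction, $N_\nu(t)\le C_Te^{C_T(t-t_0)}$. Now (5) shows that the first and second spatial derivatives of the iterates converge uniformly.

The limit $W$ is $C_0\epsilon$-admissible, and $W^*=W$ by (17). So we have a global solution. Maxwell's equations supply the time derivatives that make $W$ jointly $C^2$. The flow and $f$ are then $C^2$ as well. The bounds stated before (a) follow from (A1), Lemma 1 and (13).

Finally, consider any $C^1$ solution with the same data. Its particles have speed below $1$ and its field is locally bounded. Hence its densities, and then its field, have compact support on bounded time intervals. Thus (15) and (17) apply to it, and Grönwall's inequality gives uniqueness.

## 6. Asymptotics

Section 3 now applies to the solution, with $\eta=C_0\epsilon$.

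**Proof of (a) and (b).** The map $P_\infty$ is $v_\alpha^{-1}\circ V_\infty$ composed with the $C^2$ map that sends $(\tau,x,p)$ to its label. So (a) is Step 1 of Lemma 1.

Part (b) follows from (11), conservation of mass, and $\operatorname{supp}h_\infty=\Phi_\infty(\operatorname{supp}g_0)$.

**Proof of (c).** The first two expansions are (12) with $\phi=J$ and $\phi=vJ$. The Vlasov equation gives
$$\partial_tj^i=4\pi\sum_\alpha e_\alpha\Big(-\sum_k\partial_{x_k}\langle v^iv^kJf\rangle+\langle(MW)^iJf\rangle\Big).$$
The last term is $O(t^{-5})$. Apply (12) to the first term, and use
$$\sum_k\partial_k(q^iq^k\rho_\infty)=3j^i_\infty+q\cdot\nabla j_\infty^i .$$
Lastly, (b) gives $\int\rho_\infty\,dq=\int\rho(t_0)\,dx=\int\nabla\cdot E_0\,dx=0$.

**Proof of (d).** Define $(\bar\rho,\bar\jmath)=t^{-3}(\rho_\infty,j_\infty)(x/t)$ for $t>0$, and zero for $t\le0$. These sources are locally integrable and are $C^2$ away from the space-time origin. Let $\bar\sigma=(-\nabla\bar\rho-\partial_t\bar\jmath,\nabla\times\bar\jmath)$. For $|x|<t$ put
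$$(\varphi,A)=\frac1{4\pi}\int(\bar\rho,\bar\jmath)(t-|z|,x-z)\,\frac{dz}{|z|},\qquad\bar W=(-\nabla\varphi-\partial_tA,\ \nabla\times A).$$
The backward cone from $(t,x)$ misses the origin, so we may differentiate under the integral. Thus $\bar W$ is the retarded integral of $\bar\sigma$, and $\Box\bar W=\bar\sigma$ in $|x|<t$.

By (c), $|\sigma-\bar\sigma|\lesssim t^{-5}\ln^3t$. Both sources are supported in $|x|\le\zeta t$. If $u>2t_0$, the data term in (14) vanishes, and only times $s\ge u/2>t_0$ contribute to either retarded integral. Lemma 4 then gives
$$|W-\bar W|\lesssim t^{-1}u^{-2}\ln^3u\qquad(u>2t_0).\tag{18}$$

To compute $\bar W$, substitute $v=(x-z)/s$, where $s=t-|z|$. Each ray $\{(s,sv):s>0\}$ with $|v|<1$ meets the backward cone exactly once. We have
$$dv=s^{-3}(1-v\cdot\omega)\,dz,\qquad \xi:=x-tv=|z|(\omega-v),$$
and hence $d:=(|\xi|^2-|v\times\xi|^2)^{1/2}=|z|(1-v\cdot\omega)$. This gives the Liénard–Wiechert formula
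$$(\varphi,A)=\frac1{4\pi}\int\frac{(1,v)}{d}\,\rho_\infty(v)\,dv.$$
Direct differentiation gives
$$-(\nabla_x+v\,\partial_t)\frac1d=\frac{(1-|v|^2)\,\xi}{d^3},\qquad\nabla_x\times\frac vd=\frac{(1-|v|^2)\,v\times\xi}{d^3}.$$
Therefore $\bar W=t^{-2}W_\infty(x/t)$, with $W_\infty$ given by (2).

In (2), take $\xi=q-v$ as the integration variable. At fixed $\xi$, the kernel and its $v$-derivatives are $O(|\xi|^{-2})$ for $|v|\le\zeta$. Since $\rho_\infty\in C_c^2$, the function $W_\infty$ is $C^2$ on $\mathbb R^3$, with $\|W_\infty\|_2\lesssim\epsilon$.

The field estimate in (d) now follows from (18). The force estimate follows from it because $W_\infty$ is Lipschitz. Equations (1) follow from the identity $\Box[t^{-2}\psi(x/t)]=t^{-4}(\mathcal L\psi)(x/t)$.

For uniqueness, note that $\mathcal L(1-|q|^2)^{-1}=0$, because $\Box(t^2-|x|^2)^{-1}=0$. Suppose $\psi$ is bounded and $\mathcal L\psi=0$. Then $(1-|q|^2)\psi$ solves a locally uniformly elliptic equation with no zeroth-order term, and it tends to $0$ as $|q|\to1$. By the maximum principle, $\psi=0$.

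**Proof of (e).** On $|v|\le\zeta$ put
$$\lambda(v)=M(v)W_\infty(v)=\mathbb A(p)K_\infty(p),\qquad r_s(v)=G(s,v,v)-\lambda(v).$$
By (d), $\|r_s\|_0\lesssim s^{-1}\ln^3s$. Apply (5) and (6) to $r_s-r_{2s}$, with $\delta=s^{-1/3}$. This gives $\|r_s-r_{2s}\|_2\lesssim s^{-1/3}\ln^3s$, and dyadic summation gives the same bound for $\|r_s\|_2$. Hence
$$\Lambda(t,v)=\lambda(v)\ln t+c(v)+O(t^{-1}\ln^3t),\qquad c=-\lambda\ln t_0+\int_{t_0}^\infty r_s\,\frac{ds}s\in C^2.$$
By Lemma 1,
$$f(t,x+tv-\lambda\ln t,v)=h_t(x+\Lambda-\lambda\ln t,v)=h_\infty(x+c(v),v)+O(t^{-1}\ln^3t).$$
So we take $f_\infty(x,v)=h_\infty(x+c(v),v)$, which belongs to $C_c^2$.

**Proof of (f).** If $\rho_\infty=0$, then $j_\infty$ and $W_\infty$ vanish. The density and field bounds are then (c) and (d). Integrating $\dot P=K$ from $t$ to $\infty$ gives the momentum bound.

**Undoing the time shift.** On the support of $W$, the weights $t$ and $u$ are comparable to the original $1+t$ and $t-|x|+2L$. Every limiting function in (c)–(e), including $\nabla\rho_\infty$ and $\nabla j_\infty$, is Lipschitz. Replacing $t$ by $t-t_0$ therefore adds only $O(t^{-1})$ to the errors, once $f_\infty(x,v)$ is replaced by $f_\infty(x-t_0v,v)$. The theorem is proved. $\square$

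## 7. The limiting field need not vanish on $|q|=\gamma$

Take two species with mass $1$ and charges $\pm1$. Let $W_0=0$ and $f_0^\pm=\kappa\,\psi(x)\psi_\pm(p)$, where $\psi,\psi_\pm$ are smooth probability densities supported in the ball of radius $L$. The constraints hold, since $\rho=0$ initially.

The measure $F(t)\,dp$ is the image of $f_0\,dx\,dp$ under $P(t)$. Hence $F_\infty\,dp$ is its image under $P_\infty$. Let $\mathbf e=(1,0,0)$, and let $\mathcal E(q,v)$ be the first component of the fraction in (2). Then
$$E^1_\infty(\gamma\mathbf e)=\iint\mathcal E(\gamma\mathbf e,V^+_\infty)f_0^+\,dx\,dp-\iint\mathcal E(\gamma\mathbf e,V^-_\infty)f_0^-\,dx\,dp.$$
Fix $a\in(0,\frac14]$ with $|v^{-1}(a\mathbf e)|<L$. For every $\gamma\in[\frac12,1]$,
$$\mathcal E(\gamma\mathbf e,a\mathbf e)-\mathcal E(\gamma\mathbf e,0)=\frac{1-a^2}{(\gamma-a)^2}-\frac1{\gamma^2}=\frac{a\,(2\gamma-a(1+\gamma^2))}{\gamma^2(\gamma-a)^2}\ge\frac a2.$$
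Concentrate $\psi_+$ near $v^{-1}(a\mathbf e)$ and $\psi_-$ near $0$. Then take $\kappa$ small, and recall from Lemma 1 that $|V_\infty-w|\lesssim\epsilon$. By uniform continuity,
$$\lim_{t\to\infty}t^2E^1(t,\gamma t\mathbf e)=E_\infty^1(\gamma\mathbf e)\ge\kappa a/4>0\qquad\text{for all }\gamma\in[\tfrac12,1).$$
So the boundary condition of [PB] fails for arbitrarily small data.

The error enters in [PB, Lemma 5.2], where the Dirichlet solution is extended by zero. Its normal derivative generally jumps at $|q|=\gamma$, so the extension does not solve the wave equation across $|x|=\gamma t$.
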